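# How Much Heterogeneity a Symmetric Pattern Tolerates in Rings and Lattices of Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry forces oscillator networks to possess certain phase-locked patterns, but it does not say which of them survive when the oscillators differ. In a ring of four chemical oscillators, the rotary gallop disappears although it is more stable than patterns that remain. We determine the largest frequency spread that a pattern can withstand, for any smooth interaction function that increases near the pattern's phase lags. In the four-ring we find exact formulas for Pronk, Bound and Trot, and a formula accurate to a factor of 3 for the gallop. They show that a larger decay rate and a larger basin are compatible with an arbitrarily smaller tolerance. On long rings we find the exact limiting tolerance. On lattices of side $L$ in two or more dimensions, we prove that a traveling wave with curved isofrequency surface has tolerance asymptotic to $\ell^2/(2\log^2L)$, where $\ell$ is a geodesic distance on that surface. Arbitrarily weak random heterogeneity also destroys these waves on large enough lattices.

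## I. Introduction

The symmetries of an oscillator network dictate a list of spatiotemporal patterns, which the H/K theorem enumerates [1,2]. Real oscillators are never identical, so using this list requires knowing how much heterogeneity each pattern can bear.

Hunter *et al.* [3] examined this in a ring of four Belousov–Zhabotinsky (BZ) reactors. They observed Pronk, Bound and Trot, but never Rotary Gallop, and their simulations traced its absence to a 3% variation in frequency. Yet the gallop has a larger basin than Pronk or Bound and three times their decay rate. They asked for a theory of which symmetric states survive. The journal version [4] adds a bifurcation analysis of the BZ model along invariant manifolds.

General results are of several kinds.

- Locked states with positive coupling slopes are stable [5], and monotonicity gives existence theorems for chains [6].
- Rigorous locking conditions are available for sinusoidal coupling [7].
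- Sinusoidal lattices with random frequencies fail to lock as they grow [8], whereas non-odd coupling can produce locking independent of size [9–13].
- For twisted states with a general interaction function, Khosravi Farsani [14] recently proved an explicit persistence radius and left sharper radii open. That radius is computed from the linear spectrum and is $O(L^{-3})$ on a nearest-neighbor ring of $L$ nodes.

Our goal is the threshold itself. We obtain it under a monotonicity assumption, first for the four-ring, then for all rings, and finally for traveling waves on lattices.

The lattice result builds on an idea of Khanin, Khmelev and Sobolevskii [15]. For an inviscid Hamilton–Jacobi equation with a bounded time-dependent potential, they showed that minimizing paths can reach speeds of order $\log T$ in time $T$, and no more. Their upper and lower constants differ. We borrow their use of mean velocities and of a logarithmically accelerating path. Here the heterogeneity is static, the system is a lattice with general coupling, and the constants match.

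## II. Results

### A. Phase Model and Tolerance

On the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, consider

$$\dot\phi_x=\omega_x+F[\phi](x),\qquad F[\phi](x)=\sum_{y\sim x}H(\phi_y-\phi_x), \tag{1}$$

with $H$ smooth and $2\pi$-periodic. The phase model of Ref. [3] is the case $d=1$, $L=4$, with the coupling rate absorbed in $H$. A state is *locked* if $\omega+F[\phi]$ is constant. The *spread* of the frequencies is $\operatorname{osc}\omega=\max\omega-\min\omega$.

Let $\phi^*$ be a symmetric pattern, locked when $\omega$ is constant. As in Ref. [3], we recognize a pattern by its phase lags. Fix $0<\varepsilon<\pi/2$. The *cell* of the pattern consists of the states $\phi^*+\psi$, with $\psi$ real-valued and $|\psi_y-\psi_x|\le\varepsilon$ on every edge. These states have the winding numbers of $\phi^*$.

The **tolerance** $\delta_*$ is the supremum of those $\delta$ for which every $\omega$ of spread at most $\delta$ has a locked state in the interior of the cell. We assume throughout:

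**(M)** $H'>0$ within distance $\varepsilon$ of each lag $\phi^*_y-\phi^*_x$, for both orientations of each edge.

A locked state in the cell is then unique up to a common phase and is linearly stable [Appendix A]. For Pronk, Bound and Trot, linear stability implies (M) for small $\varepsilon$. For traveling waves, (M) is an additional assumption.

We use the odd and even combinations

$$G(\theta)=H(\theta)-H(-\theta),\qquad h(\theta)=H(\theta)+H(-\theta).$$

The function $G$ governs the phase difference of an isolated pair of oscillators.

### B. The Four-Ring

The successive lags are $(0,0,0,0)$ for Pronk, $(\pi,\pi,\pi,\pi)$ for Trot, $(0,\pi,0,\pi)$ for Bound or Pace, and all $\pm\pi/2$ for Rotary Gallop.

**Theorem 1.** *Each of the following holds when the pattern concerned satisfies (M):*

$$\delta_{\rm Pronk}=G(\varepsilon),\qquad \delta_{\rm Trot}=G(\pi+\varepsilon),\qquad \delta_{\rm Bound}=\min\{G(\varepsilon),G(\pi+\varepsilon)\},$$

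$$\frac{\Gamma}{3}\le\delta_{\rm Gallop}\le\Gamma,\qquad \Gamma=\min_\pm\left|G\!\left(\tfrac\pi2\pm\varepsilon\right)-G\!\left(\tfrac\pi2\mp\tfrac\varepsilon3\right)\right|.$$

The three patterns with a reflection symmetry are thus exactly as tolerant as a pair of oscillators.

The slowest decay rates of Pronk, Trot, Bound and Gallop are $G'(0)$, $G'(\pi)$, $\min\{G'(0),G'(\pi)\}$ and $G'(\pi/2)$. Stability is set by slopes of $G$, whereas tolerance is set by finite increments of $G$. The two can rank the patterns in opposite orders.

**Corollary.** *For every sufficiently small $\varepsilon$ and every $K$, there is an $H$ satisfying (M) at all four patterns such that:*

1. *the gallop's decay rate is three times that of Pronk and Bound;*
2. *its basin is larger than the basins of Pronk, Bound and Pace combined;*
3. *Pronk, Bound and Trot each have tolerance at least $K\delta_{\rm Gallop}$.*

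### C. Rings of Any Size

For the pattern with constant lag $p\in(2\pi/L)\mathbb Z$, define

$$\Gamma_L=\min_\pm\left|G(p\pm\varepsilon)-G\!\left(p\mp\tfrac{\varepsilon}{L-1}\right)\right|,\qquad \Delta=\min\Big\{\operatorname*{osc}_{[p-\varepsilon,p]}h,\ \operatorname*{osc}_{[p,p+\varepsilon]}h\Big\}.$$

**Theorem 2.** *Under (M), with $C$ depending only on $H$ and $\varepsilon$,*

$$\max\Big\{\Delta,\frac{\Gamma_L}{L-1}\Big\}\le\delta_*\le\min\{\Gamma_L,\ \Delta+CL^{-1/2}\}.$$

The limiting tolerance $\Delta$ depends only on the even part of $H$, while the decay rates depend only on the odd part. Theorems 1 and 2 and the Corollary are proved in Appendix B.

### D. Traveling Waves on Lattices

Let $d\ge2$ and $\phi^*=p\cdot x$. We fix $p\in2\pi\mathbb Q^d$ and let $L\to\infty$ through values with $Lp\in2\pi\mathbb Z^d$. Define the dispersion relation, the box of allowed wave vectors and the isofrequency surface by

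$$W(q)=\sum_{k=1}^dh(q_k),\qquad B=\{q:|q_k-p_k|\le\varepsilon\text{ for all }k\},\qquad \Sigma=\{q\in B:W(q)=W(p)\}.$$

We assume:

**(T)** At every point of $B$, $\nabla W\ne0$ and $D^2W$ is definite on $\nabla W^\perp$. The surface $\Sigma$ is nowhere tangent to a face of $B$.

If the first two conditions hold at $p$, then (T) holds for all small $\varepsilon$. For $d=2$ they say that the group velocity and the curvature of the isofrequency curve are nonzero.

Let $\ell$ be the infimum of $\int|\dot q\cdot D^2W(q)\,\dot q|^{1/2}dt$ over Lipschitz curves in $\Sigma$ from $p$ to $\partial B$.

**Theorem 3.** *Under (M) and (T), $0<\ell<\infty$ and*

$$\lim_{L\to\infty}\ \delta_*\,(\log L)^2=\frac{\ell^2}{2}.$$

The mechanism is refraction. A wave can turn along $\Sigma$ without changing its frequency. A spread $\delta$ turns it through a distance of at most $\sqrt{2\delta}$ per unit of logarithmic length scale, and a spiral channel attains this rate. Appendices C and D prove the two bounds.

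For example, take $H(\theta)=\sin(\theta+\alpha)$, $d=2$ and $p=(p_1,0)$, with $\alpha,p_1>0$ and $\alpha+p_1<\pi/2$. For small $\varepsilon$ the limit is $\varepsilon^2\sin\alpha\,(1+O(\varepsilon^2))$.

By contrast, Lemma 2 below shows that the tolerance stays bounded away from zero if $\Sigma$ misses $\partial B$. For small $\varepsilon$, this covers the in-phase state when $H''(0)\ne0$ and the checkerboard state when $H''(\pi)\ne0$. This is the known benefit of non-odd coupling [9–13]. Theorem 3 shows that traveling waves lose that benefit in two or more dimensions.

### E. Inclusion of Random Heterogeneity

The loss does not require specially designed frequencies.

**Theorem 4.** *Let $d\ge2$, $\nabla W(p)\ne0$ and $H'(\pm p_k)>0$ for all $k$. Fix a sufficiently small $\varepsilon$. Let the $\omega_x$ be independent and identically distributed, with support containing an interval, however short. Then there is $c>0$ such that, for large $L$, the probability that some locked state has all its lags within $\varepsilon$ of those of $p\cdot x$ is at most $e^{-cL^d}$.*

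Here the locked state may have any winding numbers. The proof is in Appendix E.

## Discussion

Ref. [3] conjectured that the effect of heterogeneity is partly fixed by symmetry and partly specific to the model. The theorems separate these parts. In the four-ring, symmetry selects the intervals on which $G$ must be read, and the chemistry supplies the increments. On a lattice, reflection symmetry places the in-phase and checkerboard states at critical points of $W$. A traveling wave instead lies on a surface of waves of equal frequency, along which it can be turned.

The reported gallop has three times the decay rate of Pronk. Theorem 1 then gives $\liminf_{\varepsilon\to0}\delta_{\rm Gallop}/\delta_{\rm Pronk}\ge4/3$. Under (M), any reversal of this order is therefore a nonlinear effect. The reversal is guaranteed when $\Gamma<G(\varepsilon)$, a condition that can be checked from measurements on two reactors.

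The results have limits. We have not checked (M) or evaluated $\Gamma$ for the fitted BZ interaction function, and we do not derive the survival fractions of Ref. [3]. Tolerance marks the exit of a state from its cell, which may precede a bifurcation. Theorems 3 and 4 are asymptotic, and the lattices needed in our proofs are very large.

## Conclusion

For monotone coupling, the heterogeneity that a symmetric pattern tolerates can be computed from the interaction function. It is given by increments of the odd part in the four-ring, by the oscillation of the even part on long rings, and by a geodesic distance and a squared logarithm for traveling waves on lattices. The exact value for the four-ring gallop, and waves that are stable but violate (M), remain open.

## Appendix A: Comparison Principle

Suppose that $\phi$ and $\chi$ lie in the cell and that $\phi-\chi$ is maximal at $x$. Then $\phi_y-\phi_x\le\chi_y-\chi_x$ at each neighbor $y$, so (M) gives

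$$F[\phi](x)\le F[\chi](x). \tag{A1}$$

Equality holds only if every neighbor is also a maximum. Taking $\chi=\phi^*$ and using both extrema shows that $[\min F[\phi],\max F[\phi]]$ contains the constant $F[\phi^*]$.

**Lemma 1.** *Each $\omega$ has at most one locked state in the cell, up to a common phase, and it is linearly stable. The tolerance is the minimum of $\operatorname{osc}F[\phi]$ over the boundary of the cell.*

*Proof.* If $F[\phi]-F[\chi]$ is constant, applying (A1) at the maximum and minimum of $\phi-\chi$ shows that the constant is zero. The equality case then makes $\phi-\chi$ constant.

The Jacobian of $F$ generates an irreducible Markov chain. Its zero eigenvalue is therefore simple, and the others have negative real part [5].

Modulo constants, $-F$ is thus injective on the compact cell and a local diffeomorphism on its interior. Let $\delta$ be the stated minimum. The connected set $\{\operatorname{osc}\omega<\delta\}$ meets the image of the interior and avoids the image of the boundary, so it lies in the former. By injectivity, the frequencies of a minimizing boundary state have no interior locked state. ∎

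## Appendix B: Rings

### 1. Pronk, Trot and Bound

In these patterns, parallel edges of the square carry the same lag, either $0$ or $\pi$. A boundary state has $\psi_j-\psi_i=\varepsilon$ on some edge, whose unperturbed lag we call $\sigma$. Let $i'$ and $j'$ be the other neighbors of $i$ and $j$, joined to them by edges of lag $\sigma'$.

Since $\psi_{j'}-\psi_{i'}\le\varepsilon$, we have $\psi_{i'}-\psi_i\ge\psi_{j'}-\psi_j$. Hence

$$F_i-F_j=G(\sigma+\varepsilon)+H(\sigma'+\psi_{i'}-\psi_i)-H(\sigma'+\psi_{j'}-\psi_j)\ge G(\sigma+\varepsilon).$$

The state with $\psi_i=\psi_{i'}=0$ and $\psi_j=\psi_{j'}=\varepsilon$ has $\operatorname{osc}F=G(\sigma+\varepsilon)$. Lemma 1 gives the three exact formulas.

### 2. Constant-Lag Patterns

Put $\theta_i=\phi_{i+1}-\phi_i$ and $g(\theta)=-H(-\theta)$. Then $F_i=H(\theta_i)-g(\theta_{i-1})$ and $\sum\theta_i=Lp$. Both $H$ and $g$ increase on $[p-\varepsilon,p+\varepsilon]$.

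Let $m$ and $M$ be the extremes of $F_i$, and $\theta_-$ and $\theta_+$ those of $\theta_i$.

If $\theta_{i-1}\le y\le\theta_i$, then $F_i\ge h(y)$. If $\theta_{i-1}\ge y\ge\theta_i$, then $F_i\le h(y)$. On a ring, each level in $[\theta_-,\theta_+]$ is crossed in both directions, so

$$m\le h(y)\le M\qquad\text{for }\theta_-\le y\le\theta_+. \tag{B1}$$

For a boundary state, this interval contains $p$ and one of $p\pm\varepsilon$. Thus $\delta_*\ge\Delta$.

Next use the identity

$$G(\theta_i)-G(\theta_{i-1})=2F_i-h(\theta_i)-h(\theta_{i-1}).$$

Sum it along the arc from $\theta_-$ to $\theta_+$, subtract the sum along the complementary arc, and divide by 2. The endpoint values of $h$ cancel. This expresses $G(\theta_+)-G(\theta_-)$ as a sum of $L-1$ values of $F$ or $h$ minus a sum of $L-1$ such values. By (B1),

$$G(\theta_+)-G(\theta_-)\le(L-1)(M-m).$$

If $\theta_+=p+\varepsilon$, the sum constraint forces $\theta_-\le p-\varepsilon/(L-1)$, and the other boundary case is symmetric. Hence $\delta_*\ge\Gamma_L/(L-1)$.

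For the upper bounds, first set one lag to $p\pm\varepsilon$ and all others to $p\mp\varepsilon/(L-1)$. The spread of $F$ is the corresponding increment of $G$, so $\delta_*\le\Gamma_L$.

Finally, put $n=\lfloor\sqrt L\rfloor$ and $\eta=\varepsilon n/(L-n)$, and take

$$\theta_i=p-\eta+(\varepsilon+\eta)\max\{0,1-\operatorname{dist}(i,0)/n\}.$$

This is a boundary state with $F_i=h(\theta_i)+O(1/n)$. Together with its reflection about $p$, it gives $\delta_*\le\Delta+CL^{-1/2}$. This proves Theorem 2. The case $L=4$, $p=\pm\pi/2$ completes Theorem 1.

### 3. Proof of the Corollary

Choose $H$ as follows.

- $H'>0$ on $[-\varepsilon,\varepsilon]$ and on $I=[2\varepsilon,2\pi-2\varepsilon]$.
- $H'(0)=H'(\pi)=1$, and $H'=3$ within $\varepsilon$ of $\pm\pi/2$.
- $G(\varepsilon)$ and $G(\pi+\varepsilon)$ are at least $8K\varepsilon$.

The two remaining gaps allow a smooth periodic completion. The decay rates are 2 for Pronk and Bound and 6 for the gallop, and $\Gamma=8\varepsilon$. This gives statements 1 and 3.

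For identical frequencies,

$$\dot\theta_i=[H(\theta_{i+1})-H(\theta_i)]+[g(\theta_{i-1})-g(\theta_i)].$$

On $I^4$ this is an averaging system with rates bounded above and below by positive constants. The lags therefore stay in $I$ and converge to their mean, which is $\pi/2$, $\pi$ or $3\pi/2$. As $\varepsilon\to0$, the fraction of states in $I^4$ with mean $\pi/2$ tends to $1/6$. The basins of Pronk, Bound and Pace lie outside $I^4$, in a set of volume $O(\varepsilon)$. This gives statement 2. ∎

## Appendix C: Lower Bound on Lattices

Subtract a constant from $H$ so that $W(p)=0$, and lift states to $\mathbb Z^d$. We say that $\phi$ has *lags in $B$* if $|\phi(x+e_k)-\phi(x)-p_k|\le\varepsilon$ for all $x$ and $k$. The positive constants $c$ and $C$ are independent of $L$.

### 1. A Plane-Wave Patch

**Lemma 2.** *Assume (M). Let $\phi_n$ have lags in $B$, each with some lag at an endpoint of its interval, and suppose $\sup|F[\phi_n]|\to0$. Along a subsequence, there are points $x_n$ and a vector $q^*\in\Sigma\cap\partial B$ such that $\phi_n(x_n+z)-\phi_n(x_n)\to q^*\cdot z$ for each $z\in\mathbb Z^d$.*

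*Proof.* Consider all pointwise limits of recentered subsequences. They have lags in $B$ and satisfy $F=0$. By a diagonal argument, this family is closed under recentering and pointwise limits.

One member has an extreme lag at the origin, say in direction 1. Apply the equality case of (A1) to this member and its translate by $e_1$. It shows that the lag in direction 1 is constant.

Now recenter along points where the lag in direction 2 approaches its supremum, and take a limit. The same argument makes that lag constant too. After $d$ steps we have a plane wave $q^*\cdot z$ with $q^*\in\partial B$ and $W(q^*)=0$. ∎

### 2. Convex Form of the Dispersion Relation

The substitution $\phi\to-\phi$, $\omega\to-\omega$, $H(\theta)\to-H(-\theta)$ reverses the sign of $W$. We may therefore take the form in (T) to be positive.

For large fixed $\lambda$, the matrix $D^2W+\lambda\nabla W\nabla W^{\mathsf T}$ is positive definite on $B$. Hence

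$$E=(e^{\lambda W}-1)/\lambda$$

is strongly convex near a slightly larger box $B'$, on which (M) still holds.

Extend $E$ from $B'$ to a smooth function on $\mathbb R^d$ with $c\le D^2E\le C$. To do so, subtract a small convex quadratic, extend by the supremum of the tangent planes over a neighborhood of $B'$, mollify outside $B'$ using a cutoff, and add the quadratic back.

The convex surface $\{E=0\}$ is connected and encloses the minimum of $E$, which lies outside $B$. It therefore leaves $B$, and so $0<\ell<\infty$.

Let $\Lambda(v)=\max_q[q\cdot v-E(q)]$ be the Legendre transform. Then

$$\Lambda(v)+E(q)-q\cdot v\ge c\,|\nabla\Lambda(v)-q|^2. \tag{C1}$$

The map $\nabla E$, with inverse $\nabla\Lambda$, is an isometry from the metric $D^2E$ to the metric $D^2\Lambda$. On vectors tangent to $\Sigma$, $D^2E$ equals $D^2W$. Write

$$D(v,u)=\Lambda(v)-\Lambda(u)-\nabla\Lambda(u)\cdot(v-u).$$

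### 3. Rays on the Lattice

Let $\phi$ have lags in $B$, and extend it to $\mathbb R^d$ by its value at a nearest lattice point. Let $m$ and $M$ be the infimum and supremum of $(e^{\lambda F[\phi]}-1)/\lambda$. We use the inf- and sup-convolutions [16]

$$\phi_r(z)=\min_{y\in\mathbb Z^d}\Big[\phi(y)+\frac{|z-y|^2}{2r}\Big],\qquad \phi^r(z)=\max_{y\in\mathbb Z^d}\Big[\phi(y)-\frac{|z-y|^2}{2r}\Big],$$

for $r\ge r_0$, a large constant. Both differ from $\phi$ by at most $Cr$.

**Lemma 3.** *(i) Almost everywhere, $\nabla\phi_r$ is within $C/r$ of $B$ and $E(\nabla\phi_r)\le M+C/r$.*

*(ii) For each $z$ there is $q\in B'$ with $E(q)\ge m-C/r$ such that $\phi^r(z+v)\ge\phi^r(z)+q\cdot v-|v|^2/(2r)$ for all $v$.*

*Proof.* For (i), let $y$ be a minimizer and put $q=(z-y)/r$. This is the gradient wherever the gradient exists. Comparing $y$ with its neighbors gives

$$\phi(y\pm e_k)-\phi(y)\ge\pm q_k-\frac1{2r}.$$

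Thus $q$ is within $C/r$ of $B$, and monotonicity gives $F[\phi](y)\ge W(q)-C/r$.

For (ii), take a maximizer $y$ and put $q=(y-z)/r$. Now $\phi(y\pm e_k)-\phi(y)\le\pm q_k+1/(2r)$, so $F[\phi](y)\le W(q)+C/r$. Using the same $y$ at $z+v$ gives the last inequality. ∎

Integrate $q\cdot v\le\Lambda(v)+E(q)$ along a segment, using (i) with $r=r_0\sqrt s$. For all $z,z'$ and $s\ge1$, this gives

$$\phi(z')-\phi(z)\le s\Lambda\!\left(\frac{z'-z}{s}\right)+Ms+C\sqrt s. \tag{C2}$$

Starting from any $z_0$, define a ray by $z_{n+1}=z_n+v_n$. Here $v_n=\nabla E(q_n)$, and $q_n$ is given by (ii) at $z_n$ with $r_n=r_0\sqrt{n+1}$. The $v_n$ are bounded, and $q_n\cdot v_n=\Lambda(v_n)+E(q_n)$. Since $\phi^r$ increases with $r$, summing (ii) gives

$$\phi(z_n)-\phi(z_0)\ge\sum_{j<n}\Lambda(v_j)+mn-C\sqrt n. \tag{C3}$$

### 4. How Far a Ray Can Turn

Take a sequence of sizes along which $\delta_*\log^2L$ tends to its lower limit, which we may assume finite. Let $\phi$ be a minimizing boundary state from Lemma 1. Then $m\le0\le M$ and

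$$\delta:=M-m=(1+o(1))\delta_*.$$

Start the ray at the center of the patch given by Lemma 2. Define

$$u_n=\frac{z_n-z_0}{n},\qquad P_n=\nabla\Lambda(u_n),\qquad A_n=\sum_{j<n}\Lambda(v_j)-n\Lambda(u_n).$$

Convexity gives $A_n\ge0$. Combining (C3) and (C2) with $s=n$ gives

$$A_n\le\delta n+C\sqrt n. \tag{C4}$$

**The ray stays near the isofrequency surface.** Take instead $s=(1+\tau)n$ with $|\tau|\le1/2$, and use

$$(1+\tau)\Lambda\!\left(\frac{u_n}{1+\tau}\right)=\Lambda(u_n)-\tau E(P_n)+O(\tau^2).$$

We obtain $\tau E(P_n)\le C(\tau^2+\delta+n^{-1/2})$. Choosing $\tau=\pm\frac12(\delta+n^{-1/2})^{1/2}$ gives, for large $n$ and $L$,

$$|E(P_n)|\le C(\delta+n^{-1/2})^{1/2}. \tag{C5}$$

**Its endpoints.** Fix a large integer $n_1$. For large $L$, Lemma 2 gives $\phi(z_{n_1})-\phi(z_0)\le n_1q^*\cdot u_{n_1}+C$. Together with (C3) and (C1), this implies

$$|P_{n_1}-q^*|\le Cn_1^{-1/4}.$$

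Let $n_2=\lceil L\log L\rceil$. The periodic function $\phi-p\cdot x$ has oscillation at most $CL$. The same argument gives

$$|P_{n_2}-p|^2\le C\big(\delta+n_2^{-1/2}+L/n_2\big)\to0.$$

**Its length.** Put $\xi_n=v_n-u_n=(n+1)(u_{n+1}-u_n)$ and

$$a_n=A_{n+1}-A_n=D(v_n,u_n)-(n+1)D(u_{n+1},u_n).$$

Let $\|\xi_n\|$ be the norm in the metric $D^2\Lambda(u_n)$. For $n\ge n_1$, strong convexity and Taylor's formula give

$$a_n\ge c|\xi_n|^2,\qquad a_n=\tfrac12\|\xi_n\|^2+O\big(|\xi_n|^3+|\xi_n|^2/n\big).$$

Thus $\|\xi_n\|\le\sqrt{2a_n}+Ca_n+C/n$. The polygon through $u_{n_1},\dots,u_{n_2}$ therefore has length at most

$$\sum\frac{\sqrt{2a_n}+Ca_n}{n}+\frac C{n_1},$$

where this and the following sums run over $n_1\le n<n_2$.

For positive decreasing weights $w_n$, summation by parts and (C4) give

$$\sum w_na_n\le w_{n_1}\big(\delta n_1+C\sqrt{n_1}\big)+\sum w_n\big(\delta+Cn^{-1/2}\big). \tag{C6}$$

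With $w_n=1/n$, this shows that $\sum a_n/n\le o(1)+Cn_1^{-1/2}$.

Next set $\mu_n=\sqrt{2\delta}+n^{-1/4}$. Use $\sqrt{2a_n}\le a_n/\mu_n+\mu_n/2$, and apply (C6) with $w_n=1/(n\mu_n)$. These weights satisfy $w_n\delta\le\sqrt{\delta/2}/n$ and $w_nn^{-1/2}\le n^{-5/4}$. Hence

$$\sum\frac{\sqrt{2a_n}}{n}\le\sqrt{2\delta}\,(1+\log n_2)+Cn_1^{-1/4}.$$

The polygon has length at most $\sqrt{2\delta_*}\log L+o(1)+Cn_1^{-1/4}$.

Map the polygon by $\nabla\Lambda$, and let $n_1\to\infty$ sufficiently slowly with $L$. By Arzelà–Ascoli and (C5), a subsequence of these curves converges to a curve in $\{E=0\}$ from $q^*$ to $p$. After its last visit to $\partial B$, this curve lies in $\Sigma$. Lower semicontinuity of length gives

$$\ell\le\liminf\sqrt{2\delta_*}\,\log L.\qquad∎$$

## Appendix D: Upper Bound on Lattices

For each oriented lattice direction, extend $H$ from its interval in $B'$ to a strictly increasing smooth function on $\mathbb R$. The operator $F$ is unchanged on states with lags in $B'$, and (A1) now holds for all real-valued states.

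It suffices to construct $\phi$ such that $\phi-p\cdot x$ is periodic, $\operatorname{osc}F[\phi]$ is small, and the lags are not all in $B$. The uniqueness argument of Lemma 1 then shows that $\omega=-F[\phi]$ has no locked state in the cell.

### 1. A Spiral Channel

Fix $\eta>0$. By the transversality in (T), a nearly shortest curve from $p$ to $\partial B$ can be continued slightly outside $B$. Hence there is a smooth curve $Q(\tau)$, $\tau\le1$, in $\{W=0\}\cap\operatorname{int}B'$ with

- $Q(\tau)=q_0\notin B$ for $\tau\le0$;
- $Q(1)=p$;
- speed at most $\ell+\eta$ in the metric $D^2E$.

Set

$$R=(\log L)^3,\quad \kappa=\frac1R,\quad t_1=R^2,\quad T=\frac L{R^2},\quad \delta'=\frac{(1+\eta)(\ell+\eta)^2}{2\log^2L}.$$

For $0\le t\le T$, define

$$P(t)=Q\!\left(\frac{\log(t/t_1)}{\log(T/t_1)}\right),\quad u(t)=\nabla E(P(t)),\quad \gamma(t)=t\,u(t),\quad b(t)=\int_0^t[\Lambda(\dot\gamma)-\delta'],$$

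with $P(0)=q_0$. Since $\log(T/t_1)\sim\log L$, for large $L$ we have

$$\Lambda(\dot\gamma)-\frac{d}{dt}\big[t\Lambda(u)\big]=D(u+t\dot u,u)\le\frac{(1+o(1))(\ell+\eta)^2}{2\log^2L}\le\delta'.$$

Integrating, and using $E(P)=0$, gives

$$b(t)\le t\Lambda(u(t))=P(t)\cdot\gamma(t). \tag{D1}$$

### 2. An Envelope of Waves

Let $\Lambda_0(v)=\max_{q\in B'}[q\cdot v-E(q)]$. Its gradient is the unique maximizer, so it lies in $B'$ and is Lipschitz in $v$.

For $n\in L\mathbb Z^d$, $t\in[0,T]$ and $s\ge R$, define

$$\Phi(x)=p\cdot n+b(t)-s\Lambda_0(v)-\kappa s,\qquad v=\frac{\gamma(t)+n-x}{s}.$$

Let $U(x)$ be the supremum of $p\cdot x$ and all these functions. Then $U-p\cdot x$ is periodic. We can rewrite

$$\Phi(x)=p\cdot x+[b(t)-p\cdot\gamma(t)]-s[\Lambda_0(v)-p\cdot v+\kappa]. \tag{D2}$$

Since $\Lambda_0(v)-p\cdot v\ge\max\{0,\varepsilon|v|-C\}$, it follows that

$$\Phi(x)\le p\cdot x+CT-c\kappa\big(s+|\gamma(t)+n-x|\big). \tag{D3}$$

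The supremum is therefore attained. By (D1) and (D2), it is never attained at $t=T$.

Suppose $\Phi$ attains it at $x$, and put $q=\nabla\Phi(x)=\nabla\Lambda_0(v)$. Increasing $s$ or $t$ cannot increase $\Phi(x)$, so

$$E(q)-\kappa\le0,\qquad \Lambda(\dot\gamma)-\delta'-q\cdot\dot\gamma\le0.$$

Because $\Lambda(\dot\gamma)\ge q\cdot\dot\gamma-E(q)$, these inequalities give

$$-\delta'\le E(q)\le\kappa. \tag{D4}$$

The plane wave $p\cdot x$ also satisfies (D4).

Each $\Phi$ has gradient in $B'$, with Lipschitz constant at most $C/R$. Thus $F[\Phi]=W(\nabla\Phi)+O(1/R)$. Since $1/R=o(\delta')$, (A1) and (D4) imply, at every lattice point,

$$F[U]\ge-(1+o(1))\delta'. \tag{D5}$$

Almost everywhere, $\nabla U$ lies in the convex set $\{q\in B':E(q)\le\kappa\}$. Mollifying $U$ on the scale $R$ preserves this property and produces a Hessian of size $O(1/R)$. The mollified function $\tilde U$ therefore satisfies

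$$|\tilde U-U|\le CR,\qquad F[\tilde U]\le\kappa':=C/R.$$

### 3. An Exact Locked State

We remove the corners of $U$ by an obstacle problem, in the manner of Lewy and Stampacchia [17]. Consider the lattice functions $\chi\ge U$ with $\chi-p\cdot x$ periodic and $F[\chi]\le\kappa'$. This family contains $\tilde U+CR$. It is closed under limits and, by (A1), under pairwise minima. It therefore has a least element $\phi$, and

$$U\le\phi\le U+CR.$$

Where $\phi>U$, we have $F[\phi]=\kappa'$. Otherwise we could lower $\phi$ slightly at that node, which only decreases $F$ at its neighbors. Where $\phi=U$, (A1) gives $F[\phi]\ge F[U]$. By (D5),

$$\operatorname{osc}F[\phi]\le(1+o(1))\delta'.$$

It remains to show that $\phi$ leaves the cell. First, $U(0)=0$:

- For $n\ne0$, (D3) gives $\Phi(0)\le CL/R^2-cL/(2R)<0$.
- For $n=0$, the bound $\Lambda_0(v)\ge P(t)\cdot v$ and (D1) give $\Phi(0)<0$.

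Next put $v_0=\nabla E(q_0)$, so that $\gamma(t_1)=t_1v_0$ and $b(t_1)=t_1(q_0\cdot v_0-\delta')$. The choice $n=0$, $t=t_1$, $s=R$ gives $U(t_1v_0)\ge b(t_1)-CR$. Hence

$$\frac{\phi(t_1v_0)-\phi(0)}{t_1}\ge q_0\cdot v_0-o(1). \tag{D6}$$

Suppose all lags of $\phi$ were in $B$. Strong convexity gives

$$q\cdot v_0\le q_0\cdot v_0+E(q)-c|q-q_0|^2.$$

Apply this to $q=\nabla\phi_R$ and use Lemma 3(i). The left side of (D6) is then at most $q_0\cdot v_0-c\operatorname{dist}(q_0,B)^2+o(1)$, a contradiction.

Thus $\delta_*\le(1+o(1))\delta'$. Letting $\eta\to0$ completes the proof of Theorem 3. ∎

## Appendix E: Random Frequencies

Relabel and reflect the axes so that $H'(p_1)>H'(-p_1)$. Choose $\varepsilon$ so that (M) holds and $H'(\theta)-H'(-\theta')\ge c_0>0$ whenever $\theta$ and $\theta'$ are within $\varepsilon$ of $p_1$.

Suppose there is a locked state with the stated lags. Since $4\varepsilon<2\pi$, the lags sum to zero around each lattice square, so the state lifts to $\mathbb Z^d$. The function $w(x)=\phi(x+e_2)-\phi(x)$ has oscillation at most $2\varepsilon$. Subtracting the locking equations at $x+e_2$ and $x$ gives

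$$\sum_{y\sim x}a_{xy}[w(y)-w(x)]=\omega_x-\omega_{x+e_2}, \tag{E1}$$

where $a_{xy}>0$ is a value of $H'$ in the interval for that oriented edge.

Let $X_t$ be the random walk with rates $a_{xy}$, started at $n_0e_1$. Its rates are bounded, and its drift along $e_1$ is at least $c_0$. By Doob's inequality on dyadic time intervals, the size of its martingale part ever exceeds $(n_0+c_0t)/2$ with probability at most $C/n_0$.

We can therefore fix $n_0$ and $K$, independently of the state, so that with probability at least $1/2$ the following holds for all $t$: the walk lies in the cone

$$\mathcal K=\{x:x_1\ge1,\ |x|\le Kx_1\}$$

and satisfies $X_t\cdot e_1\le K(n_0+t)$.

Let $[\omega_0-\rho,\omega_0+\rho]$ lie in the support of the frequencies. Put $\beta=\rho/(K+1)$ and $\mathcal K_T=\mathcal K\cap\{x_1\le T\}$. Call this region *obstructing* if

$$\left|\omega_x-\omega_0+\beta\frac{x_2}{x_1}\right|\le\frac{\beta}{4T}\qquad\text{on }\mathcal K_T\cup(\mathcal K_T+e_2).$$

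For each fixed $T$ this event has positive probability, because every target value lies in the support.

On this event, the right side of (E1) is at least $\beta/(2x_1)$ throughout $\mathcal K_T$. Dynkin's formula, applied up to the exit time from $\mathcal K_T$, gives

$$2\varepsilon\ge\frac12\int_0^{T/K-n_0}\frac{\beta\,dt}{2K(n_0+t)}=\frac{\beta}{4K}\log\frac{T}{Kn_0}.$$

This is false for a sufficiently large fixed $T$. One obstructing region therefore excludes every such locked state.

A large lattice contains at least $cL^d$ disjoint translates of the region, and they obstruct independently. The probability that none does is at most $e^{-c'L^d}$ for some $c'>0$. ∎
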